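# The succinctness of transitive closure logic on linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logics that define the same properties may need formulas of very different sizes to do so. We investigate this for the finite-variable fragments of transitive closure logic on linear orders, a problem posed by Grohe and Schweikardt.

Our main theorem states that, for every $k$, monadic second-order logic is non-elementarily more succinct than the $k$-variable fragment of transitive closure logic. No complexity-theoretic assumption is needed. The operators may have any arity, and the translation of a sentence of size $m$ may even use $O(m/\log m)$ variables. Removing the bound on the variables altogether would separate NP from uniform NC¹.

We also prove two gaps inside transitive closure logic:

1. With two variables, transitive closure is more succinct than deterministic transitive closure by a tower of exponentials of linear height.
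2. With deterministic transitive closure, three variables are non-elementarily more succinct than two.

## 1. Introduction

On strings and trees many logics have the same expressive power, and formula size is then the natural way to tell them apart. Lower bounds on size are hard to obtain, and the known proofs are mainly of three kinds.

The first kind exhibits a short formula whose automata or smallest models are huge, and shows that the other logic has no such formula. It originates with Stockmeyer [Sto74]; see also [EVW02, HV22]. The second kind uses the games of Adler and Immerman [AI03]. The third kind assumes a separation of complexity classes. In this way Grohe and Schweikardt [GS04] showed that monadic second-order logic (MSO) is non-elementarily more succinct than monadic least fixed point logic on trees. The model-checking lower bounds of Frick and Grohe [FG04] and Lampis [Lam14] are conditional as well.

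Grohe and Schweikardt [GS05] also studied pure linear orders. There, first-order logic (FO) with four variables is exponentially more succinct than with three, and MSO is non-elementarily more succinct than FO. They asked what happens when the finite-variable fragments are extended by transitive closure operators. They also called for further lower bound techniques.

We address both points. Let $\mathrm{FO}^k(\mathrm{TC})$ and $\mathrm{FO}^k(\mathrm{DTC})$ be the $k$-variable fragments of transitive closure logic and of its deterministic variant [Imm87].

**Theorem 1.1.** *For every $k$, MSO is non-elementarily more succinct than $\mathrm{FO}^k(\mathrm{TC})$ on linear orders. This remains true if MSO-sentences of size $m$ may be translated using $O(m/\log m)$ variables.*

The theorem is unconditional. Its witnesses define finite sets of lengths, so they are expressible in FO. Since linear orders are special strings and trees, it holds on those structures too.

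The gap between MSO and FO in [GS05] rests on the fact that small first-order sentences have small models. Our second theorem shows that this argument fails as soon as transitive closure is added. In the two-variable case the signature includes the relation $y=x+2$.

**Theorem 1.2.** *On linear orders:*

1. *$\mathrm{FO}^2(\mathrm{TC})$ is more succinct than $\mathrm{FO}^2(\mathrm{DTC})$, and than FO, by a tower of exponentials of linear height. This height is optimal up to a constant factor.*
2. *$\mathrm{FO}^3(\mathrm{DTC})$ is non-elementarily more succinct than $\mathrm{FO}^2(\mathrm{DTC})$ and than FO.*

Our last theorem marks two limits of Theorem 1.1. No argument about very long orders can prove it, and its bound on the variables cannot be dropped without a breakthrough in complexity theory.

**Theorem 1.3.**

1. *There is a $k$ such that every MSO-sentence of size $m$ agrees with an $\mathrm{FO}^k(\mathrm{DTC})$-sentence of size $2^{O(m)}$ on all sufficiently long linear orders.*
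2. *If NP is contained in uniform NC¹, then on linear orders MSO has a translation of elementary size into $\mathrm{FO}(\mathrm{DTC})$.*

We prove Theorem 1.1 by diagonalisation, applying a hypothetical translation twice. The first application produces a sentence that MSO can evaluate on a much shorter order. The second produces a sentence that the length of this shorter order can encode and refute.

This carries the alternation-trading method from time-space lower bounds [Nep70, Kan84, For00] over to formula size. A similar double application occurs in [All99]. The simulation of machines by short MSO-formulas on unary strings follows Lampis [Lam14]. Extending the range of arithmetic by Chinese remaindering is an idea of Fischer and Rabin [FR74].

Section 2 fixes notation. Section 3 contains the main lower bound, and Sections 4 and 5 prove Theorems 1.2 and 1.3.

## 2. Preliminaries

The structure $\mathcal A_N$ has universe $\{0,\dots,N\}$, the order $<$, the constants $\min$ and $\max$, and the relations $y=x+1$ and $y=x+2$. This is the setting of [GS05] except for the last relation, which is definable with three variables and so matters only for two-variable logics. Sentences are *equivalent* if they agree on every $\mathcal A_N$. By $\mathcal A_N^+$ we denote the expansion by the graphs of addition and multiplication, and by $L[+,\times]$ the logic $L$ over this larger signature.

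Let $\bar x,\bar y$ be disjoint $r$-tuples of distinct variables. The formula $[\mathrm{TC}_{\bar x,\bar y}\,\varphi](\bar s,\bar t)$ says that $\bar t$ is reachable from $\bar s$ in zero or more $\varphi$-steps. Here $\varphi$ may have further free variables. The operator DTC permits only steps from tuples that have exactly one $\varphi$-successor. Operators may be nested and negated freely. A formula is *monadic* if all its operators have arity $r=1$. The superscript $k$ means that at most $k$ variable names occur, free or bound.

The size $\|\varphi\|$ is the number of symbols in $\varphi$, with each variable counting as one symbol. Monadic TC translates into MSO with linear growth in size. DTC translates into TC with exponential growth in size and twice the number of variables. In particular, Theorem 1.1 also covers DTC.

**Definition 2.1** ([GS05]). For a class $F$ of functions, $L_1$ is *$F$-succinct in* $L_2$ if there is an $f\in F$ such that each $L_1$-sentence of size $m$ has an equivalent $L_2$-sentence of size at most $f(m)$.

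Let $\mathit{Tower}(0)=1$ and $\mathit{Tower}(h+1)=2^{\mathit{Tower}(h)}$. A bound is *elementary* if it is at most a tower of exponentials of fixed height. Put $\Lambda(t)=\operatorname{lcm}(1,\dots,t)$, with $\Lambda(0)=1$. We use four known facts.

- **(F1)** An MSO-sentence of size $m$ has a deterministic automaton with $Q\le \mathit{Tower}(O(m))$ states. It therefore agrees on $\mathcal A_N$ and $\mathcal A_{N'}$ whenever $N,N'\ge Q$ and $N\equiv N' \pmod{\Lambda(Q)}$ [EF99].
- **(F2)** An FO-sentence of size $m$ has the same truth value on all $\mathcal A_N$ with $N\ge 2^{m+O(1)}$ [EF99].
- **(F3)** The relation "bit $i$ of $x$ is 1" is definable in $\mathrm{FO}[+,\times]$ [Imm99].
- **(F4)** $2^{t-1}\le\Lambda(t)\le 4^t$ for all $t\ge1$ [Nai82, Han72].

## 3. Lower bound for $\mathrm{FO}^k(\mathrm{TC})$

### 3.1. Lower bound theorem

The following is the formal version of Theorem 1.1.

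**Theorem 3.1.** *Let $f$ be elementary and $a\ge 1$. For arbitrarily large $m$ there is an MSO-sentence of size at most $m$, true in only finitely many $\mathcal A_N$, that has no equivalent $\mathrm{FO}(\mathrm{TC})$-sentence of size at most $f(m)$ with at most $am/\log m$ variables.*

The proof needs three lemmas. The first provides arithmetic. Let $T_0=5$ and $T_{h+1}=\Lambda(T_h)-1$, so that $T_1=59$. By (F4) and induction,
$$\mathit{Tower}(h)+2\le T_h\le \mathit{Tower}(2h+3).$$

**Lemma 3.2.** *There are monadic $\mathrm{FO}(\mathrm{DTC})$-formulas $\mathit{add}_h,\mathit{mul}_h,\mathit{cong}_h$ of size $2^{O(h)}$, with a number of variables independent of $h$, such that in every $\mathcal A_N$:*

1. *$\mathit{add}_h(x,y,z)$ holds iff $x+y=z$ and $y\le T_h$.*
2. *For $x,y,z\le T_h$, $\mathit{mul}_h(x,y,z)$ holds iff $xy=z$.*
3. *$\mathit{cong}_h(x,z)$ holds iff $x\le z$ and $\Lambda(\min\{N,T_h\})$ divides $z-x$.*

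*Moreover, there is a constant $c_0$ such that for each $\mathrm{MSO}[+,\times]$-sentence $\varphi$ and each $h\ge1$ there is an MSO-sentence $\varphi^{(h)}$ of size at most $2^{c_0h}\|\varphi\|$ with*
$$\mathcal A_N\models\varphi^{(h)}\iff N\le T_h\text{ and }\mathcal A_N^+\models\varphi .$$

Next we let lengths encode sentences. After renaming its variables, an $\mathrm{FO}(\mathrm{TC})$-sentence $\chi$ can be written as a binary word $\ulcorner\chi\urcorner$ of length $O(\|\chi\|^2)$. We say that $N$ *codes* $\chi$ if the binary expansion of $N$ is $10^j1\ulcorner\chi\urcorner1$ for some $j\ge0$. Let $\lambda(N)$ be the number of binary digits of $N$, and put
$$\langle N,e\rangle=N\cdot 2^{e\lambda(N)} .$$

The second lemma refutes, on a long order, a sentence about a short one.

**Lemma 3.3.** *There are an $\mathrm{MSO}[+,\times]$-sentence $\Delta$ and a constant $c_1$ with the following property. If $N$ codes an $\mathrm{FO}^k(\mathrm{TC})$-sentence $\chi$ and $c_1(k+1)\le e\le N$, then*
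$$\mathcal A^+_{\langle N,e\rangle}\models\Delta\iff\mathcal A_N\not\models\chi .$$

The third lemma evaluates, on a short order, a sentence about a long one. It is essential that the size bound is linear in $e$.

**Lemma 3.4.** *There is a constant $c_2\ge1$ with the following property. For each $\mathrm{FO}(\mathrm{TC})$-sentence $\psi$ and each $e\ge1$ there is an $\mathrm{MSO}[+,\times]$-sentence $\psi_e$ of size at most $c_2\|\psi\|^2e$ such that, for all $N\ge c_2e^3$,*
$$\mathcal A_N^+\models\psi_e\iff\mathcal A_{\langle N,e\rangle}\models\psi .$$

### 3.2. Proof of Theorem 3.1

Suppose that the required translations exist for all sufficiently large $m$. We may assume that $f$ is monotone and that $f(m)\ge m$. Let $h$ be large.

*First translation.* The sentence $\Delta^{(h)}$ has finitely many models and size at most $m_1=2^{c_0h}\|\Delta\|$. It is therefore equivalent to an $\mathrm{FO}(\mathrm{TC})$-sentence $\psi$ of size at most $s=f(m_1)$. Note that $s\ge 2^{c_0h}$.

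*Second translation.* Put $e=2^{s^4}$ and $\Theta=(\psi_e)^{(h)}$. The sentence $\Theta$ has finitely many models and size at most $m_2=c_2s^3e$. It is therefore equivalent to an $\mathrm{FO}^k(\mathrm{TC})$-sentence $\chi$ of size at most $f(m_2)$, where
$$k\le \frac{a\,m_2}{\log m_2}\le\frac{a\,c_2\,e}{s}.$$
For large $h$ this gives $c_1(k+1)\le e$.

*Diagonalisation.* Let $N$ be the least number that codes $\chi$ and is at least $c_2e^3$. Let $M=\langle N,e\rangle$. Each of $s,e,m_2,N,M$ is bounded by an elementary function of $h$ that depends only on $f$. For large $h$ we thus have $N\le M\le T_h$. The three lemmas now give
$$
\begin{aligned}
\mathcal A_N\models\chi
&\iff \mathcal A_N\models\Theta
\iff \mathcal A_N^+\models\psi_e
\iff \mathcal A_M\models\psi\\
&\iff \mathcal A_M\models\Delta^{(h)}
\iff \mathcal A_M^+\models\Delta
\iff \mathcal A_N\not\models\chi .
\end{aligned}
$$
This is a contradiction. ∎

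### 3.3. Proofs of the lemmas

**Proof of Lemma 3.2.** The formula $\mathit{add}_0$ is a first-order case distinction. Suppose that $\mathit{add}_h$ is given. Then $\mathit{add}_h(\min,d,d)$ expresses $d\le T_h$. Write $\forall^hd$ for quantification over the elements $d$ with $1\le d\le T_h$, and let $P=\Lambda(\min\{N,T_h\})$ be their least common multiple. Define
$$
\begin{aligned}
\mathit{div}_h(d,x,z)&=[\mathrm{DTC}_{u,v}\,\mathit{add}_h(u,d,v)](x,z),\\
\mathit{cong}_h(x,z)&=x\le z\wedge\forall^hd\ \mathit{div}_h(d,x,z),\\
\mathit{near}_h(x,z)&=x\le z\wedge\neg\exists w\,\big(x<w\le z\wedge\mathit{cong}_h(x,w)\big).
\end{aligned}
$$
For $1\le d\le T_h$, the first formula says that $x\le z$ and $d\mid z-x$. Hence $\mathit{cong}_h$ satisfies (3), and $\mathit{near}_h(x,z)$ says that $0\le z-x<P$.

Let $\mathit{add}_{h+1}(x,y,z)$ be the disjunction of $\mathit{add}_h(x,y,z)$ and
$$\mathit{near}_h(\min,y)\wedge\mathit{near}_h(x,z)\wedge\forall^hd\,\exists r\exists w\,\big(\mathit{add}_h(x,r,w)\wedge\mathit{div}_h(d,r,y)\wedge\mathit{div}_h(d,w,z)\big).$$
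If this disjunct holds, then $y$ and $z-x$ lie in $[0,P)$ and are congruent modulo $P$, so they are equal. Conversely, if $x+y=z$ and $y<P$, it holds with $r=y\bmod d$.

If $N\ge T_h$, then $P-1=T_{h+1}$, and (1) follows. If $N<T_h$, the first disjunct already covers all sums, and the second adds no false ones.

For multiplication, suppose $0\le y\le x-2$. Then $xy$ is the least $z\ge y$ with $x\mid z$ and $x-1\mid z-y$. Indeed, for $z=xt$ the last condition says $t\equiv y\pmod{x-1}$. For $x\ge2$ and $y\in\{x-1,x\}$, add $x$ once or twice to $x(x-2)$. The remaining cases are trivial or symmetric. This defines $\mathit{mul}_h$ from $\mathit{add}_h$ and $\mathit{div}_h$.

Each new formula is a fixed template with boundedly many occurrences of $\mathit{add}_h$. Sizes are therefore $2^{O(h)}$. After permuting names in these occurrences, a fixed stock of variables suffices.

Finally, DTC is applied only to partial functions, so it may be read as TC and translated into MSO. To obtain $\varphi^{(h)}$, substitute $\mathit{add}_h$ and $\mathit{mul}_h$ for the arithmetic atoms and add the conjunct $\mathit{add}_h(\min,\max,\max)$. ∎

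**Proof of Lemma 3.3.** Consider the following deterministic one-tape machine. Given $M$ in binary, it removes the trailing zeros to obtain $N$, decodes $\chi$, and accepts iff $\mathcal A_N\not\models\chi$.

To evaluate $\chi$, the machine computes a table of the satisfying assignments of each subformula. If $\chi$ has $k$ variables, a table has at most $(N+1)^k$ entries. An entry for a TC-operator requires one search in a graph with at most $(N+1)^k$ vertices.

For $M=\langle N,e\rangle$ with $e\le N$, both $\|\chi\|$ and the input length are polynomial in $N$. Time and space are therefore less than $N^{c(k+1)}$ for an absolute constant $c$. Put $c_1=2c$. If $e\ge c_1(k+1)$, then $M\ge N^e$, and the computation fits into a square of side $t=\lfloor\sqrt M\rfloor$.

The sentence $\Delta$ guesses this square, using one set for each tableau symbol and placing cell $(i,j)$ at position $it+j$. It checks the first row against the bits of $\max$, using (F3). It also checks the local transition rules and acceptance. ∎

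**Proof of Lemma 3.4.** Write $\lambda=\lambda(N)$, $\ell=(e+1)\lambda$ and $q=\lfloor\sqrt N\rfloor$. The number $M=\langle N,e\rangle$ has exactly $\ell$ bits. If $c_2$ is large enough, $N\ge c_2e^3$ implies
$$(q+1)\ell\le N\qquad\text{and}\qquad q\ge2^{\lambda/4}.$$

The sentence $\psi_e$ begins by defining the elements $\lambda,\ell,q$ and the set of positions of the 1-bits of $M$. This takes size $O(e)$.

We represent an element of $\mathcal A_M$ by its set of 1-bits, a subset of $\{0,\dots,\ell-1\}$. A set is *legal* if it represents a number at most $M$. Legality and all atoms of $\psi$ are expressed by fixed first-order formulas about these sets. Quantifiers of $\psi$ become quantifiers over legal sets.

It remains to translate an operator of arity $r$. Let $\varphi'(\bar X,\bar Y)$ be the translation of its step formula. A set $Z$ stores $q+1$ numbers, namely
$$Z[i]=\{j<\ell: i\ell+j\in Z\}\qquad(0\le i\le q).$$
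The relation $X=Z[i]$ has a fixed definition in $\mathrm{FO}[+,\times]$. Let $\rho_0(\bar X,\bar Y)$ say that both tuples are legal, and that $\bar X=\bar Y$ or $\varphi'(\bar X,\bar Y)$. Using fresh variables, define
$$
\begin{aligned}
\rho_{j+1}(\bar X,\bar Y)=\exists\bar Z\,\Big(&\bar Z[0]=\bar X\wedge\bar Z[q]=\bar Y\ \wedge\\
&\forall i<q\ \forall\bar X'\bar Y'\,\big(\bar X'=\bar Z[i]\wedge\bar Y'=\bar Z[i+1]\to\rho_j(\bar X',\bar Y')\big)\Big).
\end{aligned}
$$
By induction, $\rho_j$ expresses reachability in at most $q^j$ steps. The number of $r$-tuples over $\mathcal A_M$ is at most
$$2^{\ell r}\le q^{4(e+1)r}.$$
Hence $\rho_{4(e+1)r}$ expresses the transitive closure.

Each round adds $O(r)$ symbols, and $\varphi'$ occurs only once. The operator thus contributes $O(r^2e)$ to the size. Summing over all operators gives $O(\|\psi\|^2e)$. ∎

## 4. $\mathrm{FO}^2(\mathrm{DTC})$ vs. $\mathrm{FO}^2(\mathrm{TC})$ and $\mathrm{FO}^3(\mathrm{DTC})$

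With at most three variables, every operator is monadic. We first show that $\mathrm{FO}^2(\mathrm{DTC})$ has small models.

**Lemma 4.1.** *A satisfiable $\mathrm{FO}^2(\mathrm{DTC})$-sentence of size $m$ holds in some $\mathcal A_N$ with $N\le 2^{2^{O(m)}}$.*

**Proof.** A *labelling* assigns to each $N$ a word $\gamma_0\cdots\gamma_N$ over a finite alphabet $\Gamma$. We require that these are exactly the words meeting fixed conditions on the first letter, the last letter and adjacent pairs of letters.

Run a deterministic automaton with $n$ states over a labelling, in either direction, and attach to each letter the state in which it is read. The result is again a labelling. We call it a *refinement by the factor $n$*.

A formula $\varphi(x,y)$ has *width at most $q$* if, for positions $i\le j$, each of the four conditions
$$\varphi(i,j),\quad\neg\varphi(i,j),\quad\varphi(j,i),\quad\neg\varphi(j,i)$$
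is recognised by a nondeterministic automaton with at most $q$ states reading $\gamma_i\cdots\gamma_j$. The automata must not depend on $N$. We allow several initial states, so reversing an automaton costs nothing. Refinement does not increase width.

Start with the labelling that records $\min\{i,3\}$ and $\min\{N-i,3\}$ at position $i$. Atoms then have constant width. We process the subformulas from the bottom up.

*Connectives.* Negation preserves width. For conjunction and disjunction, products and disjoint unions of automata give width at most $q_1q_2$, where we take $q_1,q_2\ge2$.

*Quantifiers.* Given an automaton with $q$ states, consider the set of states from which it accepts some nonempty prefix of $\gamma_i\cdots\gamma_N$. This set is computed from right to left by a deterministic automaton with $2^q$ states. The same holds in the opposite direction for the reversed automaton. After these refinements, the label of $i$ determines whether $\exists j\,\varphi(i,j)$ holds. So quantified formulas have constant width.

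*The operator DTC.* Let $\varphi$ have width $q$. Apply the preceding construction to the automata for $\varphi$, and also to automata with $O(q^2)$ states that guess two accepted prefixes of different lengths. The label of $i$ then tells whether $i$ has exactly one $\varphi$-successor, and on which side it lies.

Define a deterministic two-way automaton $W$ with $O(q)$ states, one of them called *rest*. In state *rest* at $i$, it halts unless $i$ has exactly one successor $j$ and $j\ne i$. Otherwise it simulates the automaton for $\varphi$ towards $j$. At each step it chooses the first state from which acceptance is still possible, as shown by the labels. By uniqueness the simulation accepts exactly at $j$, where $W$ enters *rest*. Thus $[\mathrm{DTC}\,\varphi](i,j)$ holds iff $W$ gets from $(i,\textit{rest})$ to $(j,\textit{rest})$.

Now attach Shepherdson's tables [She59] to each position $z$. They record the state in which $W$ first arrives at $z$, if it does, when started in a given state at $z-1$ or at $z+1$. This refines the labelling by the factor $2^{O(q\log q)}$.

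The label of $z$ now determines, for each starting state at $z$, all states in which $W$ visits $z$. It also determines the state of first arrival at each neighbour. A deterministic automaton with $O(q)$ states, reading from $i$ to $j$, can therefore follow the states of first arrival and decide whether $(j,\textit{rest})$ is reached. Complementing and reversing it shows that the DTC-formula has width $O(q)$. Constants as arguments of the operator are handled by quantifiers.

All widths are $2^{O(m)}$. There are $O(m)$ refinements, each by a factor $2^{O(q^2)}$, so in the end $|\Gamma|\le2^{2^{O(m)}}$. The truth of the sentence is determined by $\gamma_0$. In the labelling of a shortest model no letter repeats, since otherwise we could cut out a factor. ∎

To define long orders we use *programs* whose registers hold binary relations on $\{0,\dots,n-1\}$. Initially a register holds the identity $\mathit{id}$, the successor relation $S$, or $\emptyset$. A program is a sequence of assignments, each applying one operation: union, complement, converse $R^{-1}$, left-to-right composition $R;R'$, or reflexive transitive closure $R^*$. One register is the output. We abbreviate
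$$\operatorname{dom}R=\mathit{id}\cap(R;R^{-1}),\qquad\operatorname{ran}R=\mathit{id}\cap(R^{-1};R).$$

**Lemma 4.2.** *For every $h\ge1$ there are a number $n_h>\mathit{Tower}(h)$ and a program of length $O(h)$ whose output is nonempty iff $n\ge n_h$. The number of registers is independent of $h$, and $^*$ is applied only to partial functions.*

**Proof.** We repeat a fixed sequence of instructions, called a round. Between rounds, four registers satisfy the following invariant for some numbers $L,\nu,p,q$ with $64\le p\le q$:

- $D$ is the identity on $\{0,L,\dots,(\nu-1)L\}$.
- $A$, $B$ and $C$ are the maps adding $L$, $pL$ and $pqL$, restricted to this set.

Initially $D=\mathit{id}$, $A=S$, $B=S^{64}$ and $C=S^{4096}$. Thus $L=1$, $\nu=n$ and $p=q=64$.

Write $(a,b,c)$ for the point $L(a+pb+pqc)$, where $0\le a<p$ and $0\le b<q$. We regard $a$ and $b$ as counters and $c$ as the number of a *block*.

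*Step 1: tests.* Put
$$O=D\setminus\operatorname{ran}A,\qquad Z_a=\operatorname{ran}(O;B^*),\qquad Z=\operatorname{ran}(O;C^*),$$
$$A_0=A;(D\setminus Z_a),\qquad Z_b=\operatorname{ran}(Z;A_0^*).$$
The relation $O$ selects the point $0$. The relations $Z_a$, $Z_b$ and $Z$ test $a=0$, $b=0$ and $a=b=0$. The map $A_0$ increments $a$ without overflow.

*Step 2: a jump of variable length.* Put
$$F=(D\setminus Z_a);A^{-1};B;C,\qquad G=(D\setminus Z_b);B^{-1};A,\qquad J=Z_b;F^*;Z_a;G^*;Z_b .$$
The relations $F$ and $G$ are partial functions, undefined on $Z_a$ and $Z_b$ respectively. Hence $J$ is a partial function too.

Let $d<p$. Starting from $(d,0,c)$, the iteration of $F$ passes through the points $(d-i,i,c+i)$ and stops at $(0,d,c+d)$. The iteration of $G$ then leads to $(d,0,c+d)$. No counter overflows, because $d<p\le q$. So $J$ maps $(d,0,c)$ to $(d,0,c+d)$ wherever it is defined, and it is defined if block $c+d$ is complete.

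*Step 3: new moduli.* Let $D'=Z\cap\operatorname{dom}C$ and $A'=D';C;D'$. The relation $D'$ selects the starting points of the first $\nu'=\max\{0,\lfloor(\nu-1)/pq\rfloor\}$ blocks, and all these blocks are complete. For $i\in\{1,8\}$ put
$$E_i=A_0^i;(A_0^i)^*,\qquad R_i=(D';C;C^*;D')\setminus\big(E_i;(C^*\setminus J^*);E_i^{-1}\big).$$

The relation $E_i$ leads from $(0,0,c)$ to the points $(d,0,c)$ with $0<d<p$ and $i\mid d$. The relation $C^*$ preserves $d$. Hence the subtracted relation connects blocks $c<c'$ of $D'$ iff some such $d$ fails to divide $c'-c$. Therefore $R_i$ connects them iff $P_i\mid c'-c$, where
$$P_1=\Lambda(p-1),\qquad P_8=8\,\Lambda\big(\lfloor(p-1)/8\rfloor\big).$$

Set $B'=R_8\setminus(R_8;R_8)$ and $C'=R_1\setminus(R_1;R_1)$. These maps advance by exactly $P_8$ and $P_1$ blocks. The new parameters are $L'=pqL$, $p'=P_8$ and $q'=P_1/P_8$. By (F4),
$$2^{p/8+1}\le P_8\le2^{p/4+3},\qquad P_1\ge2^{p-2}.$$
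As $p\ge64$, it follows that $64\le p'\le q'$ and $p'/16\ge2^{p/16}$. This completes the round.

After $h$ rounds we have $p\ge\mathit{Tower}(h)$. Run one more round and output $D$. The output is nonempty only if $n>\mathit{Tower}(h)$. In each round, $\nu'$ is a nondecreasing and unbounded function of $\nu$, so the output is nonempty exactly from some threshold $n_h$ on. ∎

Two variables cannot express composition directly. We simulate it with copies of the points, which play the role of the Boolean variables in [IV97]. To obtain linear size, we keep all registers in a single formula that is used only once per step.

**Lemma 4.3.** *For every $r$ there is a $K$ with the following property. For each program with $r$ registers and $t\ge1$ instructions there is an $\mathrm{FO}^2(\mathrm{TC})$-sentence of size $O_r(t)$ that holds in $\mathcal A_N$ iff the output on $n=\lfloor(N+1)/K\rfloor$ points is nonempty.*

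**Proof.** *Step 1: a normal form.* We eliminate converse by maintaining the converse of every register through mirrored instructions. We also replace $Y^*$ by $Y^+\cup\mathit{id}$, where $Y^+$ is the transitive closure. We claim that the following steps then suffice:

- $X:=Y\cup Z$, $X:=Y;Z$ and $X:=Y$, for distinct registers $X,Y,Z$;
- $X:=X^+$;
- the *flip*, which complements all registers at once.

Give each register a shadow that holds its complement. A complement instruction then only requires copying. For any other instruction, compute the result into a spare register $W$, copying arguments first where necessary. Now flip. The shadows hold the original values, so the result can be computed again, into a spare register $W'$. Flip once more. The original registers and their shadows are restored, $W$ holds the result, and $W'$ holds its complement. Copy $W$ and $W'$ to the target register and its shadow.

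Length and number of registers grow by constant factors. Choose a power of two $K$ so large that each register $X$ can be given two numbers $s_X,t_X\in\{1,\dots,K-2\}$, all distinct.

*Step 2: copies.* Let $S_d$ be the relation $y=x+d$. Given $S_d$ and $S_{2d}$, the relation $U=S_d^*\setminus(S_d\cup S_{2d}^*)$ consists of the distances $3d,5d,7d,\dots$. So $U^*$ consists of the distances $0$, $3d$, and all multiples of $d$ from $5d$ on. Consequently,
$$S_{4d}=S_{2d}^*\setminus(S_{2d}\cup U^*).$$
Starting from $S_1$ and $S_2$, this defines $S_K$ in $\mathrm{FO}^2(\mathrm{TC})$. Reachability from $\min$ defines the multiples of $K$, and successor steps define the other residues.

For $i<n$ and $a<K$, call $Ki+a$ *copy $a$ of the point $i$*. Two elements lie in the same interval $[Ki,Ki+K)$ iff one is reached from the other by successor steps that enter no multiple of $K$. The interval is complete iff it contains the residue $K-1$. Hence there are fixed formulas $\mathit{copy}_a(x)$, saying that $x$ is copy $a$ of a point, and $\mathit{link}_{a,b}(x,y)$, saying that $x$ and $y$ are copies $a$ and $b$ of the same point.

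*Step 3: the simulation.* Let $\mu_X=\mathit{copy}_{s_X}(x)\wedge\mathit{copy}_{t_X}(y)$ and $\mu=\bigvee_X\mu_X$. A formula $\rho(x,y)$ *represents* the registers if it holds exactly for the pairs $(Ki+s_X,\,Kj+t_X)$ with $(i,j)\in X$, where $X$ ranges over all registers.

The initial values have a representation of constant size. The identity is a link. The successor relation from copy $s$ to copy $t$ is obtained by restricting the transitive closure of
$$\mathit{link}_{s,K-1}\ \vee\ \big(y=x+1\wedge\mathit{copy}_0(y)\big)\ \vee\ \mathit{link}_{0,t}$$
to these two copies. Converses and complements are immediate.

A flip replaces $\rho$ by $\mu\wedge\neg\rho$. The step $X:=X^+$ replaces it by
$$\mu\wedge[\mathrm{TC}_{x,y}\ \rho\vee\mathit{link}_{t_X,s_X}](x,y).$$
The other steps replace it by
$$\mu\wedge[\mathrm{TC}_{x,y}\ (\rho\wedge\neg\mu_X)\vee\eta](x,y),$$
where $\eta$ is the disjunction of the following links.

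| Step | Links |
|---|---|
| $X:=Y$ | $(s_X,s_Y),\ (t_Y,t_X)$ |
| $X:=Y\cup Z$ | $(s_X,s_Y),\ (s_X,s_Z),\ (t_Y,t_X),\ (t_Z,t_X)$ |
| $X:=Y;Z$ | $(s_X,s_Y),\ (t_Y,s_Z),\ (t_Z,t_X)$ |

In each case the paths from copy $s_X$ to copy $t_X$ define the new value of $X$. For any other register $W$, the only paths from copy $s_W$ to copy $t_W$ are the single edges already present.

Every step adds a constant to the size. The required sentence is $\exists x\exists y\,(\rho\wedge\mu_X)$, where $X$ is the output register. ∎

We can now prove the formal version of Theorem 1.2.

**Theorem 4.4.** *Let $L$ be FO or $\mathrm{FO}^2(\mathrm{DTC})$.*

1. *The FO-expressible fragment of $\mathrm{FO}^2(\mathrm{TC})$ is $\mathit{Tower}(O(m))$-succinct in $L$, but not $\mathit{Tower}(o(m))$-succinct in $L$.*
2. *The FO-expressible fragment of $\mathrm{FO}^3(\mathrm{DTC})$ has no translation of elementary size into $L$.*

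**Proof.** By Lemmas 4.2 and 4.3, an $\mathrm{FO}^2(\mathrm{TC})$-sentence of size $O(h)$ expresses $N\ge\ell$ for some $\ell\ge\mathit{Tower}(h)$. By (F2) and Lemma 4.1, every equivalent $L$-sentence has size $\Omega(\log\log\ell)$. This is the lower bound in (1).

For the upper bound, an FO-expressible sentence defines a finite or cofinite set of lengths. By (F1), membership is constant from $\mathit{Tower}(O(m))$ on. Such a set has an $\mathrm{FO}^2$-definition of size polynomial in this threshold [GS05, Section 4].

For (2), translate the program of Lemma 4.2 directly. Composition needs three variables, and the closure of a partial function is a DTC. Each instruction multiplies the size by at most a constant. We obtain a sentence of size $2^{O(h)}$ expressing $N\ge n_h-1$, and the same lower bound applies. ∎

## 5. $\mathrm{FO}(\mathrm{DTC})$ vs. MSO

Both parts of Theorem 1.3 begin by shortening the order.

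**Lemma 5.1.** *Let $\varphi$ be an MSO-sentence of size $m$. There are $h=O(m)$ and a monadic $\mathrm{FO}(\mathrm{DTC})$-formula, of size $2^{O(m)}$ and with boundedly many variables, that defines in every $\mathcal A_N$ an element $n\le T_h$ such that $\mathcal A_n\models\varphi$ iff $\mathcal A_N\models\varphi$.*

**Proof.** Choose $g=O(m)$ with $T_g\ge Q$, for $Q$ as in (F1). If $N\le T_g$, let $n=N$. Otherwise let $n$ be the least element greater than $T_g$ that satisfies $\mathit{cong}_g(n,\max)$. Then (F1) applies, and $n\le T_g+\Lambda(T_g)\le T_{g+2}$. Take $h=g+2$. ∎

Below, $u$ is a positive integer that encodes $\varphi$ and has $O(m^2)$ bits.

**Theorem 5.2.** *There are constants $k$ and $c$ such that every MSO-sentence of size $m$ agrees with a monadic $\mathrm{FO}^k(\mathrm{DTC})$-sentence of size $2^{O(m)}$ on all $\mathcal A_N$ with $N\ge\mathit{Tower}(cm)$.*

**Proof.** Given $u$ and $n$, a fixed machine decides $\mathcal A_n\models\varphi$ in elementary time. Read as a binary number, its tableau is at most $E(u+n)$ for an elementary function $E$. By (F3), a fixed $\mathrm{FO}[+,\times]$-formula $\kappa(u,n)$ can guess and check this number. So $\kappa$ decides $\mathcal A_n\models\varphi$ in every $\mathcal A_R^+$ with $R\ge E(u+n)$.

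Take $n$ and $h$ from Lemma 5.1. We may use $R=T_{h'}$ for some $h'=O(m)$. Define $u$ by $O(m^2)$ doublings and increments, reusing variables. Relativise $\kappa$ to $\{0,\dots,T_{h'}\}$ and substitute $\mathit{add}_{h'}$ and $\mathit{mul}_{h'}$. The resulting sentence is correct whenever $N\ge T_{h'}$. ∎

For the second part we use the following theorem of Barrington, Immerman and Straubing [BIS90]. Every language in uniform NC¹, that is, in alternating logarithmic time, is definable in $\mathrm{FO}[+,\times]$ with group quantifiers for the symmetric group $S_5$. Such a quantifier takes formulas that assign a group element to each tuple of positions. It asserts that the product, in lexicographic order, has a given value.

**Theorem 5.3.** *If NP is contained in uniform NC¹, then MSO has a translation of elementary size into monadic $\mathrm{FO}(\mathrm{DTC})$ on linear orders.*

**Proof.** *Step 1: a single language.* The assumption implies P = NP. A quantified Boolean circuit of size $t$ with $j$ quantifier blocks can then be evaluated in time $t^{2^{O(j)}}$: repeatedly replace the innermost block by a circuit of polynomial size.

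Expanding the first-order quantifiers turns the statement $\mathcal A_n\models\varphi$ into such a circuit, of size $(n+2)^{O(m)}$ and with $O(m)$ blocks. For a suitable constant $c$, the following language is therefore in P:
$$U=\big\{\,0^u1^n0^j:\ u\text{ encodes a sentence }\varphi\text{ of size }m,\ n\ge3,\ \mathcal A_n\models\varphi,\ u+n+j\ge(n+2)^{2^{cm}}\big\}.$$
By the assumption, $U$ is in uniform NC¹. Let $\theta$ be a fixed sentence with group quantifiers that defines it.

*Step 2: an interpretation.* For $n\ge3$ let $b=\lfloor\sqrt{n+1}\rfloor$. Then $b\ge2$ and $n+2\le b^4$. Choose $e=2^{O(m)}$, independently of $n$, such that $b^e\ge u+n+(n+2)^{2^{cm}}$.

We interpret the word $0^u1^n0^{b^e-u-n}$ in $\mathcal A_n^+$, representing positions by $e$-tuples of digits in base $b$. The product of two digits plus two further digits is at most $b^2-1\le n$. So schoolbook arithmetic defines order, addition and multiplication on positions by formulas of size polynomial in $e$. The positions $u$ and $u+n$, and hence the letters, have definitions of elementary size.

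Substituting into $\theta$ gives a sentence of elementary size that holds in $\mathcal A_n^+$ iff $\mathcal A_n\models\varphi$. Split each group quantifier into nested quantifiers over single elements. This gives nesting depth $O(e)$ and costs a constant factor in size per level.

*Step 3: removing the group quantifiers.* Enumerate $S_5$ as $g_0,\dots,g_{119}$, with $g_0$ the identity, and divide the universe into blocks of length 120. Let position $120i+j$ of a complete block stand for the statement that the product over the blocks before $i$ is $g_j$.

The step from one complete block to the next is a function. It has a first-order definition containing boundedly many copies of the quantifier's subformulas. One monadic DTC, started at $0$, finds the correct position in the last complete block. Fewer than 240 factors remain, and a first-order case distinction handles them. It also handles universes without a complete block. Again the size grows by a constant factor per level, so it remains elementary.

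Finally, relativise the sentence to $\{0,\dots,n\}$, for the element $n$ of Lemma 5.1. Substitute $\mathit{add}_h$ and $\mathit{mul}_h$, and treat the cases $n<3$ separately. ∎

## 6. Conclusion

Diagonalisation yields an unconditional non-elementary gap between MSO and every finite-variable fragment of transitive closure logic. Both sides of this gap have short sentences with non-elementary smallest models, and the gap shrinks to a single exponential on long orders. Our results do not settle the following questions.

- Does each variable beyond the third make transitive closure logic non-elementarily more succinct? Theorem 1.1 shows only that one of two gaps is non-elementary: either the gap between MSO and $\mathrm{FO}(\mathrm{TC})$, or the gap between $\mathrm{FO}(\mathrm{TC})$ and each $\mathrm{FO}^k(\mathrm{TC})$.
- Is the gap in Theorem 1.1 a tower of linear height? Our proof applies the translation twice and does not give such a bound.
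- Does Theorem 1.1 hold for translations with polynomially many variables? By Theorem 5.3, proving it for arbitrarily many would separate NP from uniform NC¹.
- Is $\mathrm{FO}^k(\mathrm{TC})$ non-elementarily more succinct than $\mathrm{FO}^k(\mathrm{DTC})$ for some $k\ge3$?
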